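# Three channels for tunneling across spin domains in a Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of metastable spin domains in a weak field gradient is calculated from the one-dimensional spin-1 Gross-Pitaevskii equations. A steadily emitting boundary between $m_F=0$ and $m_F=1$ domains has three decay channels, whose exponents and attempt rates are obtained exactly in the weak-force limit. The exponent for $m_F=0$ atoms is independent of the bias field. At low field it is undercut by those for Bogoliubov magnons and $m_F=-1$ atoms. For sodium, these channels place the onset of rapid decay near 1 G, where it was observed.

---

A weak force empties a bound state at a rate given by an attempt rate times an exponentially small probability [1]. The exponent depends only on the barrier, whereas the attempt rate depends on how the wavefunction enters it. In the field ionization of atoms, one number carries this information: the amplitude of the tail of the unperturbed wavefunction [2]. The problem is harder when the barrier is made of the tunneling fluid itself, since the barrier can then move, deform and convert one species into another.

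Spinor condensates of sodium contain such barriers. Their $m_F=0$ and $m_F=1$ components separate into domains [3], which can be metastable [4]. Stamper-Kurn *et al.* observed tunneling between these domains and described it by a two-component Fowler-Nordheim law with an estimated attempt rate [5]. Below about 1 G the decay became much faster. This was attributed qualitatively to $m_F=-1$ atoms in the boundary, which would lower the barrier for $m_F=0$ atoms [5,6]. Later two-component studies treated collective tunneling [7], applied the estimate of Ref. [5] to other geometries [8], and simulated the interpenetration of domains [9]. Jiménez-García *et al.* observed that spin-changing collisions take part in domain relaxation [10], anticipating one of the channels found below. We know of no calculation of the three-component rates, or of a controlled calculation of the attempt rate.

Here we derive both, by extending the tail-amplitude method of Ref. [2] to a nonlinear domain wall. The calculation holds at every bias field for which the pure $m_F=0$ and $m_F=1$ phases coexist. As in other Fowler-Nordheim treatments, we assume that the emission is steady, and we state this assumption precisely below.

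Consider a one-dimensional condensate $\psi=(u,v,w)=(\psi_1,\psi_0,-\psi_{-1})$ of atoms of mass $m$. We set $\hbar^2/2m=1$, but retain the factor $\hbar/m$ in currents. The grand-canonical energy density is $|\psi'|^2+W$, with [11]

$$W=-\mu n-pM+q(|u|^2+|w|^2)+\frac g2n^2+\frac{\Delta g}{2}M^2+\Delta g\,|u^*v-v^*w|^2 .$$

Here $n=|\psi|^2$, $M=|u|^2-|w|^2$, $0<\Delta g<g$, and $q$ is the quadratic Zeeman energy. The gradient exerts a force $F$ through $p=p_0-Fz$, and the trap is taken to be flat across the barrier. Stationary states obey

$$\begin{aligned}
u''&=[q-p-\mu+gn+\Delta g(|v|^2+M)]\,u-\Delta g\,v^2w^*,\\
v''&=[-\mu+gn+\Delta g(|u|^2+|w|^2)]\,v-2\Delta g\,uwv^*,\\
w''&=[q+p-\mu+gn+\Delta g(|v|^2-M)]\,w-\Delta g\,v^2u^* .
\end{aligned}\tag{1}$$

The metastable Thomas-Fermi state $\psi_{TF}$ has only $v^2=n_0=\mu/g$ for $z<0$, and only $u^2=n_1=(\mu+p-q)/(g+\Delta g)$ for $z>0$. We put the origin where the pressures $P_0=gn_0^2/2$ and $P_1=(g+\Delta g)n_1^2/2$ are equal. Then

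$$p_0=q+\Delta E,\qquad \Delta E=\mu(r-1),\qquad r=\sqrt{1+\Delta g/g}.$$

We also write $c=\Delta g\,n_0=(r+1)\Delta E$, $q_c=\Delta E/r$, and $s=F|z|$.

Linearizing Eq. (1) about $\psi_{TF}$ gives the barriers, which correspond to the known bulk excitation branches [11]. For $z>0$ one finds $v''=Q_0v$ and $w''=Q_-w$, with

$$Q_0=p-q=\Delta E-s,\qquad Q_-=2(p-\Delta g\,n_1)=2(q-q_c)-2s/r^2 .\tag{2}$$

For $q<q_c$ the $m_F=1$ domain is unstable to an admixture of $m_F=-1$ atoms, so we take $q>q_c$. For $z<0$ the pair $(u,w^*)$ obeys

$$\begin{pmatrix}u\\w^*\end{pmatrix}''=\begin{pmatrix}q+c-p&-c\\-c&q+c+p\end{pmatrix}\begin{pmatrix}u\\w^*\end{pmatrix}.$$

Let $a$ and $b$ be its components along the eigenvectors $(\cos\phi,\sin\phi)$ and $(-\sin\phi,\cos\phi)$, where $\tan2\phi=c/p$. The mode $b$, with eigenvalue $Q_b=q+c+\sqrt{p^2+c^2}$, is always evanescent. The mode $a$ is a magnon, an $m_F=1$ atom dressed by spin-changing collisions. Its barrier is

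$$Q_+=q+c-\sqrt{(q+\Delta E+s)^2+c^2}.\tag{3}$$

Each barrier $Q_j$, for $j=0,-,+$, falls from a positive value $\kappa_j^2=Q_j(0)$ to a simple zero at

$$s_0=\Delta E,\qquad s_-=r^2(q-q_c),\qquad s_+=\sqrt{q(q+2c)}-q-\Delta E .$$

By *steady emission* we mean a family of solutions of Eq. (1), with $F\to0$, that has two properties. First, tunneled particles do not return. The system ends at fixed values of $s$ beyond the turning points, where $n_1$ is still positive. There each emitted wave $y=v,w,a$ obeys $dy/d|z|=iky$ with $k=\sqrt{-Q_j}$, and $b=0$. Second, the state differs from $\psi_{TF}$ only by a boundary layer and the usual kinetic correction:

$$|\psi-\psi_{TF}|\le\epsilon(z)\equiv C\,(e^{-\delta|z|}+F^2).\tag{4}$$

The positive constants $C$ and $\delta$ are independent of $F$ and may change from line to line. We do not prove that such states exist or that the dynamics selects them.

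Equations (1) and (4) bound $\psi$ and $\psi''$. Hence, along a subsequence, $\psi$ and $\psi'$ converge on bounded intervals to a force-free domain wall $\Psi$ and its derivative. Define its tail amplitudes $A_j$ by $y\simeq A_je^{-\kappa_j|z|}$ for $y=v,w,a$.

Our main result is that the emitted currents are

$$J_j=[\gamma_j+o(1)]\,e^{-S_j},\qquad \gamma_j=\frac{\hbar\kappa_j}{m}|A_j|^2,\tag{5}$$

where

$$S_0=\frac{4\,\Delta E^{3/2}}{3F},\qquad S_-=\frac{4\sqrt2\,r^2(q-q_c)^{3/2}}{3F},\qquad S_+=\frac2F\int_0^{s_+}\!\sqrt{Q_+}\,ds,\tag{6}$$

and where the position of the wall, on which the $A_j$ depend, is fixed by

$$\int_{-\infty}^{\infty}\big[M_\Psi(z)-n_1(0)\,\Theta(z)\big]\,dz=0 .\tag{7}$$

Here $\Theta$ is the step function. The currents $J_0$ and $J_-$ count $m_F=0$ and $m_F=-1$ atoms leaving through the $m_F=1$ domain, and $J_+$ is the magnetization current through the $m_F=0$ domain. The results for $J_0$ and $J_+$ hold for all $q>q_c$. That for $J_-$ holds for $s_-\le s_0$, which includes all fields at which $S_-\le S_0$.

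The derivation has three steps. First, we locate the wall. This is essential, since a displacement $d$ would multiply $\gamma_0$ by $e^{2\kappa_0d}$. Equation (1) implies the momentum balance

$$\frac{d}{dz}\big(|\psi'|^2-W\big)=-FM .$$

Integrate it between $z=\pm\ell$, with $\ell=F^{-1/2}$. Near these points Eqs. (1) and (4) give $\psi'=O(F)$, so $|\psi'|^2-W$ equals the local Thomas-Fermi pressure up to $O(F^2)$. Since $dP_1/dz=-Fn_1$ and $P_1(0)=P_0$,

$$\int_{-\ell}^{\ell}(M-n_1\Theta)\,dz=O(F).$$

The integrand is bounded by $\epsilon$, and $F^2\ell\to0$. Taking the limit gives Eq. (7). Thus the barriers must be measured from the Gibbs dividing surface of the magnetization.

Second, we carry a single tail across its barrier. Put $x=|z|$, let $x=L$ be the end of the system, and write the exact equation as

$$y''=Q(Fx)\,y+R,$$

where $R$ contains all remaining terms. Define

$$\Phi(x)=\int_0^x\sqrt{\max(Q,0)}\,dx',\qquad \omega=(|Q|+F^{2/3})^{1/4},\qquad \rho=e^{-\Phi}/\omega,$$

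so that $S=2\Phi(L)$. Let $Y$ be the outgoing solution for $R=0$ with $Y(0)=1$, and let $Z$ be the solution with $Z(0)=0$ and $Z'(0)=1$. The uniform Airy approximation for a simple turning point [12] gives

$$|Y|+|Y'|\le C\rho,\qquad |Z|+|Z'|\le \frac{Ce^{\Phi}}{\omega},\qquad k|Y(L)|^2=\kappa e^{-S}[1+O(F)].\tag{8}$$

On bounded intervals, $Y\to e^{-\kappa x}$ and $Z\to\sinh(\kappa x)/\kappa$. The Wronskian of $Y$ and $Z$ is one, so the outgoing condition yields

$$y(x)=Y(x)\Big[y(0)-\int_0^xZR\,dx'\Big]-Z(x)\int_x^LYR\,dx' .\tag{9}$$

The same formula gives $y'$, with $Y'$ and $Z'$ outside the integrals.

Let $N=\sup(|y|+|y'|)/\rho$, which is finite for each $F$, and suppose that

$$|R|\le(N+1)\,\epsilon\rho .\tag{10}$$

Split the integrals in Eq. (9) at a fixed point $X$. For $x'<X$, $R$ is bounded independently of $F$. For $x'>X$ we use Eqs. (8) and (10) and the fact that $\Phi$ is nondecreasing. This gives

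$$N\le C_X+C(N+1)\int_X^L\frac{\epsilon}{\omega^2}\,dx\le C_X+C(N+1)(e^{-\delta X}+F).\tag{11}$$

Only $C_X$ depends on $X$. The last inequality holds because $\int|Q|^{-1/2}ds$ converges and $\omega$ is small only at distances of order $1/F$.

For large $X$ and small $F$, Eq. (11) bounds $N$ uniformly. The part of $\int ZR$ beyond $X$ is then $O(e^{-\delta X}+F)$. Letting $F\to0$ and then $X\to\infty$, we find

$$\frac{y(L)}{Y(L)}\longrightarrow y_\Psi(0)-\int_0^\infty\frac{\sinh\kappa x}{\kappa}\,R_\Psi\,dx .$$

The $F\to0$ limit of Eq. (9) identifies the right side as $\lim_{x\to\infty}e^{\kappa x}y_\Psi(x)=A$, and shows that this limit exists. The current is $(\hbar/m)k|y(L)|^2$, so Eq. (8) gives Eq. (5).

Finally, we verify Eq. (10) in each channel. For $y=v$, Eqs. (1) and (4) give $|R|\le\epsilon|v|$ directly.

For $y=w$ they give $|R|\le\epsilon|w|+C|v|^2$, where the last term describes the creation of $m_F=-1$ atoms inside the barrier. If $s_-\le s_0$, then $Q_-\le2Q_0$ wherever $Q_->0$, and so $\Phi_-\le\sqrt2\,\Phi_0$. Also $\Phi_0\ge\delta x$, because $\Phi_0$ is concave and $\Phi_0(L)/L$ is independent of $F$. The bound just obtained for $v$ therefore gives

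$$|v|^2\le C\omega_0^{-2}e^{-(2-\sqrt2)\Phi_0}e^{-\Phi_-}\le\epsilon\rho_- .$$

The emitted $m_F=-1$ atoms are thus created in the wall itself.

For the magnon, $\phi'=O(F)$ and $\phi''=O(F^2)$, so Eq. (1) becomes

$$\begin{aligned}
a''&=Q_+a+2\phi'b'+O(\epsilon)(|a|+|b|),\\
b''&=Q_b\,b-2\phi'a'+O(\epsilon)(|a|+|b|).
\end{aligned}$$

We now include $|b|+|b'|$ in the numerator of $N$. The Dirichlet Green function of the second equation, and its derivative, are bounded by $Ce^{-\lambda|x-x'|}$ with $\lambda=\sqrt{Q_b(0)}>\kappa_+$. The weight varies more slowly, since $|\rho'/\rho|\le\kappa_++O(F^{1/3})$. Choosing $\delta<(\lambda-\kappa_+)/2$ and splitting the source at $X$, we obtain

$$|b|+|b'|\le\rho\,\big[C_Xe^{-\delta x}+CN(F+e^{-\delta\max(x,X)})\big].$$

The contribution of $b$ to $N$ therefore has the form allowed by Eq. (11), and $2\phi'b'$ satisfies Eq. (10) for small $F$. At the end of the system, where $b=0$, the magnetization current $(\hbar/m)\,\mathrm{Im}(u^*u'-w^*w')$ equals $(\hbar/m)k|a|^2$. Evaluating $2\Phi(L)$ from Eqs. (2) and (3) gives Eq. (6) and completes the derivation.

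None of the attempt rates vanishes for a wall of least energy, for which $u$, $v$ and $w$ can be taken positive [13].

These results revise the interpretation of the low-field decay. The exponent $S_0$ is that of Ref. [5], and it does not contain $q$. The $m_F=-1$ atoms occupy a layer of fixed width, while the barrier width grows as $1/F$. They can therefore change only the attempt rate of the $m_F=0$ atoms.

The exponential dependence on the bias field lies in the other two channels. Since $Q_+$ is concave, it lies between its chord and its tangent at $s_+$, so that

$$\frac{4\kappa_+s_+}{3F}\le S_+\le\frac{4s_+^{3/2}}{3F}\left[\frac{\sqrt{q(q+2c)}}{q+c}\right]^{1/2}.\tag{12}$$

The bracket is less than one, and $s_+\le\Delta E$ precisely when $q\le2\mu$. Magnon emission thus exponentially exceeds $m_F=0$ tunneling throughout $q_c<q\le2\mu$. For $\Delta g\ll g$, the ratio $S_+/S_0$ falls to about $1/10$ at $q=q_c$. Close to $q_c$ the $m_F=-1$ channel takes over, since $S_-$ vanishes there.

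The attempt rates can be evaluated by perturbation theory on the force-free wall. For $\Delta g\ll g$ the total density $n$ is uniform and $\kappa_0^2=c/2$. For $q\gg c$, minimizing over $w$ gives $w\simeq\Delta g\,v^2u/2q$. With $\nu=u^2/n$, the energy per atom is then, to first order in $c/q$,

$$\frac{\nu'^2}{4\nu(1-\nu)}+\frac c2\,\nu(1-\nu)\Big[1-\frac cq(1-\nu)\Big].$$

The two terms are equal along the wall, and integration gives

$$2\kappa_0z=\ln\frac{\nu}{1-\nu}+\frac{c}{2q}(\ln\nu+1).$$

The first term is the known two-component profile [14]. The constant of integration is set by Eq. (7), which reads $\int_0^1z\,d\nu=0$. The limits $\nu\to1$ and $\nu\to0$ give $A_0^2=n(1+c/2q)$, $A_+^2=n(1-c/2q)$ and $\kappa_+=\kappa_0(1-c/2q)$. Hence

$$\gamma_0\simeq n\sqrt{\frac cm}\Big(1+\frac{c}{2q}\Big),\qquad \gamma_+\simeq n\sqrt{\frac cm}\Big(1-\frac cq\Big).\tag{13}$$

The factor $1+c/2q$ is the leading effect of the mechanism proposed in Refs. [5,6]. The extinction factor, estimated in Ref. [5] as $1/10$, is $\sqrt{2\Delta g/g}$, or 0.27 for sodium. In the two-component limit the expansion in $F$ can be carried one order further [15]:

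$$J_0=n\sqrt{\frac cm}\Big[1+\frac{1+\pi^2}{18\,S_0}+\dots\Big]e^{-S_0}.\tag{14}$$

This correction is only 15% at $S_0=4$.

In the opposite limit $q\to q_c$, the $m_F=-1$ tail extends far beyond the core of the wall. Eliminating $u$ there gives $w''=\kappa_-^2w+\Lambda w^3$, with $\Lambda=4\Delta g/r^2$. The decaying solution is $w=\sqrt{2/\Lambda}\,\kappa_-/\sinh\kappa_-(z+z_0)$, where $z_0$ is of the order of the core width. Since $\kappa_-z_0\to0$, the core drops out, and $A_-^2=8\kappa_-^2/\Lambda$. Thus

$$\gamma_-\simeq\frac{\hbar}{m}\,\frac{2r^2\kappa_-^3}{\Delta g},\qquad F^{2/3}\ll q-q_c\ll\Delta E .\tag{15}$$

We now compare with the low-field experiment of Ref. [5]. It had $\mu=600$ nK and a gradient of 130 mG/cm, with scattering lengths of 2.75 and 2.65 nm. These give $\Delta E=11.2$ nK, $c=22.6$ nK and $F=0.44$ nK/µm, while $\hbar^2/2m=10.5$ nK µm². We use the Breit-Rabi value $q=13.3\ \mathrm{nK}\times(B_0/\mathrm G)^2$, for which $q=q_c$ at 0.91 G. (The coefficient of 20 nK quoted in Ref. [5] would lower all fields by 18%.) The bounds of Eq. (12) agree to within 2% here, and the exponents are:

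| $B_0$ (G) | $S_0$ | $S_+$ | $S_-$ |
|---|---|---|---|
| 2.0 | 35 | 21 | $>S_0$ |
| 1.5 | 35 | 14 | $>S_0$ |
| 1.2 | 35 | 8.9 | 32 |
| 1.0 | 35 | 5.2 | 4.8 |

In the high-field measurements, an exponent of about 4 emptied the domains in two seconds. The two-component law therefore allows no appreciable decay at this density at any field. Equation (6) places the onset of decay within seconds near 1 G, as observed, with no adjustable parameter. At high field, integrating Eq. (13) over the radial profile for $\mu=300$ nK and a 500 Hz trap gives $2.4\times10^7\ \mathrm{s^{-1}}$. The measured attempt rate was $1.5(5)\times10^7\ \mathrm{s^{-1}}$.

These comparisons are limited by the one-dimensional model. In a radially harmonic Thomas-Fermi guide the axial pressure scales as $\mu^3/g$, so pressure balance gives $\Delta E=\mu(r^{2/3}-1)$. This would multiply $S_0$ by 0.54, although the measured high-field exponent agrees with the one-dimensional value. We have not resolved this discrepancy. The low-field onset is much less sensitive: reducing the density by the same radial factor of $2/3$ changes $S_+$ at 1 G only from 5.2 to 5.1.

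In summary, we have obtained the weak-force rates of steady tunneling across a spin domain boundary, including their prefactors, from the full spin-1 mean-field equations. The bias field controls the decay through the magnon and $m_F=-1$ barriers, while the $m_F=0$ exponent stays fixed. Spin-resolved measurements could test this directly. Between about 1.2 and 2 G, under the conditions above, magnetization should cross the $m_F=0$ domain long before any $m_F=0$ atoms cross the $m_F=1$ domain.

---

[1] R. H. Fowler and L. Nordheim, Proc. R. Soc. London A **119**, 173 (1928).

[2] B. M. Smirnov and M. I. Chibisov, Sov. Phys. JETP **22**, 585 (1966); O. I. Tolstikhin, T. Morishita, and L. B. Madsen, Phys. Rev. A **84**, 053423 (2011).

[3] J. Stenger *et al.*, Nature **396**, 345 (1998).

[4] H.-J. Miesner *et al.*, Phys. Rev. Lett. **82**, 2228 (1999).

[5] D. M. Stamper-Kurn *et al.*, Phys. Rev. Lett. **83**, 661 (1999); arXiv:cond-mat/9902301.

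[6] D. M. Stamper-Kurn and W. Ketterle, arXiv:cond-mat/0005001.

[7] K. Kasamatsu, Y. Yasui, and M. Tsubota, arXiv:cond-mat/0103374.

[8] T. Świsłocki and M. Matuszewski, arXiv:1111.5541.

[9] D. Kobyakov, A. Bezett, E. Lundh, M. Marklund, and V. Bychkov, arXiv:1112.2566.

[10] K. Jiménez-García *et al.*, Nat. Commun. **10**, 1422 (2019); arXiv:1808.01015.

[11] T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998); T. Ohmi and K. Machida, J. Phys. Soc. Jpn. **67**, 1822 (1998); Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[12] F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974), Chap. 11. The outgoing wave $k^{-1/2}e^{i\int k\,dx}$ continues into the barrier as $Q^{-1/4}\exp\int_x^{x_t}\sqrt Q\,dx'$, up to a constant phase, where $x_t$ is the turning point. The relative error is $O(F)$ at fixed $s\ne Fx_t$. Within a distance $F^{-1/3}$ of $x_t$, the factor $|Q|^{-1/4}$ saturates at order $F^{-1/6}$.

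[13] Replacing each component by its modulus does not raise the energy, and the maximum principle then makes all three strictly positive. The tail of $v$ solves a linear equation whose coefficient converges exponentially to $\kappa_0^2$, so $A_0\ne0$. The source in the equation for $w$ is negative, so $w''\le(\kappa_-^2+Ce^{-\delta z})w$. Comparison with the decaying solution of the corresponding equality gives $A_->0$. If $A_+$ vanished, $(u,w)$ would decay along $(-\sin\phi,\cos\phi)$, whose components have opposite signs.

[14] B. A. Malomed, A. A. Nepomnyashchy, and M. I. Tribelsky, Phys. Rev. A **42**, 7244 (1990); R. A. Barankov, Phys. Rev. A **66**, 013612 (2002).

[15] Take $\Delta g/g\to0$ and $q\to\infty$, measure $z$ in units of $1/\kappa_0$, and put $\eta=4/(3S_0)$. Up to exponentially small currents, $\xi=\ln(u/v)$ obeys $\xi''-(\xi'^2-1)\tanh\xi=\eta z$. The odd solution is $\xi=z+\eta h+\dots$, with $h'=-\cosh^2z\,[\ln(2\cosh z)-z\tanh z]$. Integrate by parts, using $\int_0^\infty z^2\,\mathrm{sech}^2z\,dz=\pi^2/12$ and $\int_0^\infty z(1-\tanh z)\,dz=\pi^2/24$. For large $z$ this gives $-h\simeq z^2/4+z/4+1/8+\pi^2/48$. The first two terms reproduce the WKB wave, and the constant multiplies its amplitude by $1+\eta(1/8+\pi^2/48)$. At $z=0$ the exact outgoing Airy function exceeds its WKB form by the factor $1+5\eta/48$. The current is multiplied by the squared ratio of these factors, $1+\eta(1+\pi^2)/24$, which gives Eq. (14).
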